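\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}

\title{An extremal brane system with no ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The worldline theory of the non-BPS extremal D2--D2--D2--$\overline{\rm D6}$ black hole has been argued to possess a unique ground state of positive energy. Existing analyses use a potential that is a sum of squares. We show that no such potential is compatible with the supersymmetry of the four three-stack subsystems. That supersymmetry fixes the tree-level quartic potential, for arbitrary charges, up to couplings involving all four stacks. For every value of these couplings, all non-zero charges and all Fayet--Iliopoulos parameters, we prove that both the potential and the quantum Hamiltonian are unbounded below. Thus the worldline theory has no ground state, and the weakly coupled branes have states below the extremal mass. By the same mechanism we prove, without any truncation of modes, that Taylor's D0--D6 gauge field on $T^6$ is not a local minimum of the Yang--Mills energy, although it is stable at quadratic order.
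\end{abstract}

\section{Introduction}

An extremal black hole has zero temperature and a large entropy. Without supersymmetry nothing obvious protects the degeneracy this suggests, and gravitational arguments indicate that it is absent \cite{Page,IT}. A microscopic Hamiltonian should reveal what the bottom of the spectrum looks like instead.

Mondal \cite{Mondal} proposed to study this question for three stacks of D2-branes and a stack of anti-D6-branes on $T^6$. The BPS version of the system has a known quantum mechanics, whose vacua reproduce the black hole index \cite{CGMS1,CGMS2,ST}. In the non-BPS version any three stacks are supersymmetric, but the four triplets preserve different supercharges \cite{GLS2,Mondal}. Using this pattern, \cite{Mondal} wrote down a non-negative potential for one brane per stack and argued for a unique ground state of non-zero energy. Kumar and Mondal \cite{KM} and Chowdhury and Maji \cite{CM} found that this potential has no zeros and located twelve isolated minima numerically. Chowdhury \cite{Chowdhury} extended it to arbitrary charges and certified a local minimum with two anti-D6-branes. He also noted that in this construction the triplet supersymmetries are only labels, and not symmetries of the three-stack truncations.

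In string theory they must be symmetries, because a disk diagram with three stacks on its boundary is unaffected by the fourth. We impose this condition and find that it decides the ground state problem for all charges, with an answer opposite to the expected one. It determines every quartic coupling except those that visit all four stacks. Whatever values these take, the potential is negative somewhere (Theorem~\ref{t1}), and the Hamiltonian is unbounded below on gauge-invariant states (Theorem~\ref{t2}).

The mechanism can be tested where no coupling is unknown. Taylor \cite{Taylor} built a state with D0 and D6 charge from four magnetized D6-branes, which have the same pattern of supersymmetries \cite{GLS2}. He showed that it is stable at quadratic order; see also \cite{DM,Troost}. Its stability beyond that order was left open \cite{Pierre} and, to our knowledge, has remained so. We prove that it is unstable at quartic order (Theorem~\ref{t3}).

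Section~\ref{s2} collects the supersymmetric input. Section~\ref{s3} derives the four-stack potential and settles the ground state problem. Section~\ref{s4} treats the D0--D6 system, with one computation deferred to Appendix~\ref{app}. Section~\ref{s5} discusses consequences and limitations.

\section{The supersymmetric subsystems}\label{s2}

Consider type IIA string theory on $T^2_1\times T^2_2\times T^2_3$. For $a=1,2,3$, stack $a$ consists of $N_a$ D2-branes on $T^2_a$. Stack 4 consists of $N_4$ anti-D6-branes. Throughout, $(a,b,c,d)$ is a permutation of $(1,2,3,4)$.

Each stack fixes the supersymmetry parameter $\epsilon_L$ in terms of $\epsilon_R$. Label the sixteen components of $\epsilon_R$ by the eigenvalues $\sigma_i=\pm1$ of $i\Gamma^{45}$, $i\Gamma^{67}$, $i\Gamma^{89}$. They form four sets $Q_1,\dots,Q_4$ of four supercharges, where $Q_a$ has $\sigma=\pm s_a$ and
\begin{equation}\label{signs}
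s_1=(1,-1,-1),\quad s_2=(-1,1,-1),\quad s_3=(-1,-1,1),\quad s_4=(1,1,1).
\end{equation}
Eliminating $\epsilon_L$ between two stacks fixes $\sigma_i\sigma_j$, where $T^2_i,T^2_j$ are the tori wrapped by exactly one of the two. Orient the tori so that the D2--D2 pairs require $\sigma_i\sigma_j=1$. The D2--D6 pairs of the BPS system then require $\sigma_i\sigma_j=1$ too, so the D2--$\overline{\rm D6}$ pairs require $\sigma_i\sigma_j=-1$. Hence the pair $(ab)$ preserves $Q_c$ and $Q_d$, and the triplet $(abc)$ preserves $Q_d$. We use four-dimensional language, with chirality for $Q_d$ defined by its components with $\sigma=+s_d$.

\paragraph{A pair of stacks:}
The pair $(ab)$ has $\mathcal N=2$ supersymmetry, and its $SU(2)_R$ rotates $Q_c$ into $Q_d$. The stretched strings give one bifundamental hypermultiplet. Its mass is set by the spatial separation $\vec X_a-\vec X_b$ and by a complex scalar $\phi_{ab}=\phi_{ba}$, the relative position or Wilson line on the remaining torus. For one brane per stack the six $\phi_{ab}$ are independent variables.

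Being a vector multiplet scalar, $\phi_{ab}$ is chiral for both $Q_c$ and $Q_d$. The hypermultiplet scalars form an $SU(2)_R$ doublet, so a scalar that is chiral for $Q_d$ is antichiral for $Q_c$. Let $z_{ab}^c$ be the $N_a\times N_b$ scalar that is chiral in the triplet $(abc)$. With a suitable choice of phases,
\begin{equation}\label{flip}
z_{ba}^{d}=(z_{ab}^{c})^\dagger .
\end{equation}
Up to constant phases these are the assignments of \cite{Mondal}, eqs.~(2.7), (3.1) and (3.7).

We display potentials for one brane per stack, which is all that the proofs need. Define
\begin{equation}
n_{ab}=|z_{ab}^c|^2+|z_{ba}^c|^2,\qquad
\mu_{ab}^c=|z_{ab}^c|^2-|z_{ba}^c|^2=-\mu_{ab}^d .
\end{equation}
If $g_a$ is the gauge coupling of stack $a$, the potential of a pair is
\begin{equation}\label{Vpair}
V_{ab}=\big(|\vec X_a-\vec X_b|^2+2|\phi_{ab}|^2\big)\,n_{ab}
+\tfrac12(g_a^2+g_b^2)\,n_{ab}^2 .
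\end{equation}

\paragraph{A triplet of stacks:}
Reversing stack $d$ makes the whole system BPS and does not touch the triplet $(abc)$. The Lagrangian of this triplet is therefore a three-stack truncation of the BPS Lagrangian of \cite{CGMS1,CGMS2}. Its cubic superpotential contains a term $\sqrt2\,\phi_{ab}z_{ab}^cz_{ba}^c$ for each pair, up to a phase, and the two oriented triangles $z_{ab}^cz_{bc}^az_{ca}^b$ and $z_{ba}^cz_{ac}^bz_{cb}^a$. The quartic potential is
\begin{align}
V_{abc}={}&\sum_{\rm pairs}\Big[|\vec X_a-\vec X_b|^2n_{ab}
+2(g_a^2+g_b^2)|z_{ab}^cz_{ba}^c|^2\Big]
+\frac12\sum_{\rm stacks}g_a^2\big(\mu_{ab}^c+\mu_{ac}^b\big)^2\nonumber\\
&+2\sum_{\rm orderings}\big|\phi_{ab}z_{ab}^c+y_{abc}\,z_{ac}^bz_{cb}^a\big|^2 ,
\label{Vtrip}
\end{align}
where the sums run over the three pairs, three stacks and six orderings of the triplet. The constants $y_{abc}$ are the triangle couplings, with all phases absorbed. The normalization of \cite{Mondal,CM} is $g_a=|y_{abc}|=1$. We only use $y_{abc}\neq0$.

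Since $(\mu_{ab}^c)^2+4|z_{ab}^cz_{ba}^c|^2=n_{ab}^2$, both $V_{abc}$ and $V_{abd}$ reduce to \eqref{Vpair} on their common pair.

\section{The 4-charge non-BPS system}\label{s3}

The tree-level low energy theory of the four stacks has the following properties.
\begin{enumerate}
\item The bosons $q$ have constant positive kinetic terms. The potential is a gauge-invariant polynomial $V=V^{(4)}+V^{(<4)}$, with $V^{(4)}$ homogeneous of degree four and $V^{(<4)}$ of lower degree. The fermions enter through bilinears whose coefficients are at most linear in $q$.
\item $V^{(4)}$ is a sum of single traces.
\item When all fields with an index in stack $d$ are set to zero, $V^{(4)}$ becomes the supersymmetric potential $V_{abc}$.
\end{enumerate}
The first property defines the usual low energy truncation. The Fayet--Iliopoulos parameters and the linear superpotential affect only $V^{(<4)}$, which we leave arbitrary. The other two properties are the Chan--Paton structure of disk amplitudes. The third is also required in \cite{Mondal}, as conditions 2(c) and 2(d).

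\paragraph{The potential:}
A single trace is a closed path in the quiver. Let $V_S$ be the restriction of $V^{(4)}$ to a set $S$ of stacks, that is, the sum of the terms whose paths stay in $S$. For arbitrary $N_a$,
\begin{equation}\label{IE}
V^{(4)}=\sum_{|S|=3}V_S-\sum_{|S|=2}V_S+\sum_{|S|=1}V_S+V_\square ,
\end{equation}
where $V_\square$ collects the paths that visit all four stacks. Indeed, a path visiting three, two or one stacks is counted $1$, $2-1$ or $3-3+1$ times. Every $V_S$ in \eqref{IE} is known from property 3. A path of length four through all four stacks has no room for an adjoint field, so $V_\square$ is a combination of terms $\Tr(z_{ab}z_{bc}z_{cd}z_{da})$, with any upper indices. We allow arbitrary coefficients for them, subject to reality.

For one brane per stack, \eqref{Vpair} and \eqref{Vtrip} give
\begin{align}
V^{(4)}=\sum_{a<b}V_{ab}+V_\square+\sum_{(a,b,c)}\Big[&
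4\re\big(\overline{\phi_{ab}z_{ab}^c}\;y_{abc}z_{ac}^bz_{cb}^a\big)\nonumber\\
&+2|y_{abc}z_{ac}^bz_{cb}^a|^2+\tfrac12g_a^2\,\mu_{ab}^c\mu_{ac}^b\Big],
\label{Vfull}
\end{align}
where the last sum is over the 24 ordered triples.

This is not the potential used in \cite{Mondal,KM,CM,Chowdhury}. There the auxiliary fields of a chiral multiplet and of its $SU(2)_R$ image are identified, and the BPS D-terms are retained. The difference is visible on removing stack 3. In the notation of \cite{Mondal}, the first F-term of its eq.~(A.2) becomes $\phi_{12}z^{(21)}+z^{(24)}z^{(41)}$. But the chiral field of the triplet $(124)$ is $-i(z^{(12)})^\dagger$ rather than $z^{(21)}$. The next result shows that no non-negative potential can repair the mismatch.

\begin{theorem}\label{t1}
Assume properties 1--3 and $N_a\ge1$ for all $a$. Then $V^{(4)}$ takes negative values. In particular $q=0$ is not a local minimum of $V^{(4)}$, and $V$ is unbounded below.
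\end{theorem}

\begin{proof}
Let every matrix have only its $(1,1)$ entry non-zero. All commutators vanish and $V^{(4)}$ reduces to \eqref{Vfull}. Set to zero all $\vec X_a$, and all $\phi_{ab}$ except $\phi=\phi_{12}$ and $\phi'=\phi_{34}$. In each hypermultiplet keep one of the two complex scalars. By \eqref{flip}, the non-zero chiral fields can be taken to be
\begin{equation}\label{slice}
\begin{array}{llll}
(123):\quad& z_{13}^2=A,& z_{32}^1=B,& z_{12}^3=x,\\[2pt]
(124):& z_{24}^1=C,& z_{41}^2=D,& z_{21}^4=\bar x,\\[2pt]
(134):& z_{31}^4=\bar A,\quad& z_{14}^3=\bar D,\quad& z_{34}^1=x',\\[2pt]
(234):& z_{42}^3=\bar C,& z_{23}^4=\bar B,& z_{43}^2=\bar x'.
\end{array}
\end{equation}
Thus $A,B,C,D$ are the sides of the square $1\to3\to2\to4\to1$, and $x,x'$ are its diagonals. Write $y_1=y_{123}$, $y_2=y_{214}$, $y_3=y_{341}$, $y_4=y_{432}$. Substitution gives $V^{(4)}=V_y+V_g+V_\square$, with
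\begin{align}
V_y={}&2\Big[|\phi x+y_1AB|^2+|\phi\bar x+y_2CD|^2-|\phi x|^2\Big]\nonumber\\
&+2\Big[|\phi'x'+y_3\bar A\bar D|^2+|\phi'\bar x'+y_4\bar C\bar B|^2-|\phi'x'|^2\Big],
\label{Vy}\\
V_g={}&g_1^2\,G(A,D,x)+g_2^2\,G(B,C,x)+g_3^2\,G(A,B,x')+g_4^2\,G(C,D,x'),
\end{align}
where
\begin{equation}
G(A,D,x)=\tfrac12\big(|A|^2-|D|^2\big)^2+|x|^2\big(|A|^2+|D|^2\big)+\tfrac12|x|^4 .
\end{equation}
The negative terms in \eqref{Vy} are the pair subtractions of \eqref{IE}.

Take $|A|=|B|=|C|=|D|=1$ and $|x|=|x'|=\delta>0$. Then $V_g=(2\delta^2+\frac12\delta^4)\sum_ag_a^2$.

A closed path through all four stacks either follows the square or uses both diagonals. The first kind contributes $\re(\kappa_0ABCD)$ to $V_\square$, for some constant $\kappa_0$. Choose the phase of $A$ so that this is not positive. The second kind contributes at most $\kappa\delta^2$, where $\kappa$ is the sum of the moduli of the coefficients in $V_\square$.

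The products $\phi x$ and $\phi\bar x$ have equal moduli but independent phases. Choose their phases opposite to those of $y_1AB$ and $y_2CD$ respectively, and take $|\phi|=(|y_1|+|y_2|)/\delta$. The first bracket in \eqref{Vy} becomes
\[
|y_2|^2+|y_1|^2-(|y_1|+|y_2|)^2=-2|y_1y_2| .
\]
The same choice for $\phi',x'$ makes the second bracket $-2|y_3y_4|$. Therefore
\begin{equation}\label{bound}
V^{(4)}\le-4\big(|y_1y_2|+|y_3y_4|\big)
+\big(2\delta^2+\tfrac12\delta^4\big)\sum_ag_a^2+\kappa\,\delta^2 .
\end{equation}
This is negative for small enough $\delta$. Fix such a configuration $q_*$. Then $V^{(4)}(\lambda q_*)<0$ for all $\lambda>0$, and $V(\lambda q_*)=\lambda^4V^{(4)}(q_*)+O(\lambda^3)\to-\infty$.
\end{proof}

For example, $g_a=|y_{abc}|=1$, $V_\square=0$ and $\delta=\frac12$ give $V^{(4)}=-47/8$.

The mechanism is simple. For large $|\phi|$ the diagonal string $x$ is heavy, and two triplets source it. Eliminating it from the first line of \eqref{Vy} leaves
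\begin{equation}\label{eff}
-4\re\Big(\frac{\bar\phi}{\phi}\,y_1y_2\,ABCD\Big).
\end{equation}
The phase $\bar\phi/\phi$ appears because $x$ is chiral in one triplet and antichiral in the other. In the BPS system it is absent, and a contact term in $V_\square$ cancels the exchange. Here the phase is a dynamical variable, so no contact term can cancel it. The D-terms do not help, since they vanish on a square with equal sides as $x,x'\to0$.

\paragraph{The ground state:}
With canonically normalized bosons $q\in\mathbb R^n$, the Hamiltonian is
\begin{equation}
H=-\tfrac12\nabla_q^2+V(q)+H_F(q),
\end{equation}
where $H_F(q)$ is a Hermitian matrix on the fermionic Fock space, at most linear in $q$. We define $H$ on smooth, compactly supported, gauge-invariant wave functions.

\begin{theorem}\label{t2}
Under the assumptions of Theorem~\ref{t1}, for every real $E$ there is an infinite-dimensional space of gauge-invariant states on which $\langle H\rangle<E$. Every self-adjoint extension of $H$ has a spectrum unbounded below, and hence has no ground state.
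\end{theorem}

\begin{proof}
The fermions lie in adjoint representations and in conjugate pairs of bifundamentals. Every gauge generator is traceless on their sum, so the Gauss law has no normal-ordering constant and the Fock vacuum $|\Omega\rangle$ is a gauge singlet.

By Theorem~\ref{t1}, the open set $\{V^{(4)}<0,\ 1<|q|<2\}$ is non-empty. Choose a smooth function $\eta$ with compact support in it and $\int|\eta|^2=1$, depending only on the invariants $V^{(4)}(q)$ and $|q|$. The states
\[
\psi_\lambda(q)=\lambda^{-n/2}\eta(q/\lambda)\,|\Omega\rangle
\]
are normalized and gauge invariant. As $\lambda\to\infty$, the kinetic term contributes $O(\lambda^{-2})$, the fermions $O(\lambda)$, and $V^{(<4)}$ at most $O(\lambda^3)$. Hence
\begin{equation}\label{trial}
\langle\psi_\lambda|H|\psi_\lambda\rangle=-k\lambda^4+O(\lambda^3),
\qquad k=-\int V^{(4)}|\eta|^2>0 .
\end{equation}
The states with $\lambda=2^m$ have disjoint supports, so they are orthogonal and $H$ has no matrix elements between them. Those with large enough $m$ span the required space. They belong to the domain of every extension of $H$.
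\end{proof}

The proof is unchanged if the free Goldstone modes are factored out first.

\paragraph{The classical motion:}
When $V=V^{(4)}$, every bosonic trajectory with energy $E<0$ escapes to infinity in finite time. This follows from Levine's concavity argument \cite{Levine}. In temporal gauge, $I=|q|^2$ obeys $\ddot I=2|\dot q|^2-8V=6|\dot q|^2-8E$ and $\dot I^2\le4I|\dot q|^2$. So $h=I^{-1/2}$ obeys $\ddot h\le4Eh^3<0$. If $h$ stayed positive for all $t\geq0$, concavity would make it non-decreasing. Then $\ddot h\le4Eh(0)^3$, which forces $h$ to vanish, a contradiction. This applies to the branes released from rest at $\lambda q_*$, however small $\lambda$ is. Such initial data satisfy the Gauss law.

\paragraph{The range of validity:}
The limit $\lambda\to\infty$ leaves the domain of the low energy theory, but power counting shows that negative energies already occur inside it. Measure the fields in string units, so that the tree-level action carries a factor $1/g_s$. Let $\xi$ be the size of the Fayet--Iliopoulos and linear superpotential parameters. For $\xi\ll\lambda^2\ll1$, the state $\psi_\lambda$ has energy
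\begin{equation}
\frac{\lambda^4}{g_s}\Big[-k+O(\lambda)+O(\xi/\lambda^2)\Big]+O(1)+O(g_s/\lambda^2).
\end{equation}
The corrections come, in order, from higher tree-level terms, from $V^{(<4)}$, from fermions and loops, and from the kinetic term. All are negligible when $g_s\ll\lambda^4$.

At $\xi=0$ the zero of energy is the sum of the masses of the four stacks, which is the mass of the extremal black hole \cite{GLS1}. These states therefore lie below extremality. They do not conflict with the BPS bound, which lies a finite distance below the non-BPS extremal mass \cite{GLS1}.

\section{The D0--D6 system}\label{s4}

We now turn to Yang--Mills theory on the flat torus $T^2_1\times T^2_2\times T^2_3$, keeping all its modes. This section does not use properties 1--3.

Let $\zeta_i$ be a complex coordinate on $T^2_i$, with area form $\omega_i=\frac i2d\zeta_i\wedge d\bar\zeta_i$. Let $\ell_i$ be a line bundle on $T^2_i$ with curvature $iF=f\omega_i$, where $f>0$ is the same on the three tori. With the signs \eqref{signs}, put
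\begin{equation}
L_a=\ell_1^{s_a^1}\otimes\ell_2^{s_a^2}\otimes\ell_3^{s_a^3},\qquad
L_{ab}=L_a\otimes L_b^{-1}.
\end{equation}
The diagonal connection on $L_1\oplus L_2\oplus L_3\oplus L_4$ is Taylor's solution \cite{Taylor}.

\begin{theorem}\label{t3}
For all $N_a\ge1$, the constant-flux connection on $\bigoplus_aL_a^{\oplus N_a}$ is not a local minimum of $\cE=\int|F|^2$. Smooth connections of strictly smaller energy exist in every $C^\infty$ neighbourhood of it.
\end{theorem}

It suffices to perturb one brane in each stack, so we take $N_a=1$. The rest of this section is the proof.

\paragraph{The triplets:}
Add to each $L_a$ a small constant Wilson line $w_a\in\mathbb C$ along $T^2_3$, with $w_1\ne w_2$ and $w_3\ne w_4$. This changes neither the curvature $F_0$ nor the energy. Call the resulting connection $\nabla$. An anti-Hermitian perturbation $\cA$ changes the energy by
\begin{equation}\label{dE}
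\Delta\cE=\cQ(\cA)+2\langle d_\nabla\cA,\cA\wedge\cA\rangle+\|\cA\wedge\cA\|^2,
\end{equation}
where $\cQ(\cA)=\|d_\nabla\cA\|^2+2\langle F_0,\cA\wedge\cA\rangle$. We write $\cQ(\cdot,\cdot)$ for the associated real bilinear form. It does not mix the blocks $(aa)$ and $(ab)\oplus(ba)$ of $\cA$.

For the triplet $(abc)$ use the complex structure $J_d$ with K\"ahler form $\omega=\sum_is_d^i\omega_i$. Thus $\zeta_i$ is holomorphic if $s_d^i=1$ and antiholomorphic if $s_d^i=-1$. Let $\Lambda$ denote contraction with $\omega$. Since $s_a\cdot s_d=-1$ for each $a\neq d$, the matrix $\Lambda F_0$ is proportional to the identity on the triplet. Every unitary connection satisfies the standard identity
\[
\Tr(F\wedge F)\wedge\omega=\big(|F|^2-4|F^{0,2}|^2-|\Lambda F|^2\big)\,{\rm vol}.
\]
The integrals of the left side and of $\Tr\Lambda F$ are topological. For perturbations within a triplet this gives
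\begin{equation}\label{Kahler}
\Delta\cE=4\|F^{0,2}\|^2+\|\Lambda(F-F_0)\|^2 .
\end{equation}
Every block lies in some triplet, so $\cQ\ge0$. This is the known quadratic stability. It also follows that $\cQ(b-b^\dagger)=0$ whenever $b$ is a $\bar\partial$-harmonic $(0,1)$-form of a triplet.

\paragraph{The square:}
In units of $2f$, the fluxes of $L_{13},L_{32},L_{24},L_{41}$ on the three tori are $(1,0,-1)$, $(0,-1,1)$, $(-1,0,-1)$, $(0,1,1)$. Choose non-zero holomorphic sections $\theta_1$ of $\ell_1^2$ and $\theta_2$ of $\ell_2^2$. For $a\in\{3,4\}$ and $b\in\{1,2\}$ choose a non-zero holomorphic section $\chi_{ab}$ of $L_{ab}$ on $T^2_3$, where this bundle has positive degree. Define one-forms valued in $L_{13},L_{32},L_{24},L_{41}$ by
\begin{equation}\label{modes}
A=\theta_1\bar\chi_{31}\,d\bar\zeta_3,\quad
B=\bar\theta_2\chi_{32}\,d\bar\zeta_2,\quad
C=\bar\theta_1\bar\chi_{42}\,d\bar\zeta_3,\quad
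D=\theta_2\chi_{41}\,d\zeta_2 .
\end{equation}
The four corners $(A,B)$, $(C,D)$, $(\bar A,\bar D)$, $(\bar C,\bar B)$ consist of harmonic $(0,1)$-forms for $J_4,J_3,J_2,J_1$ respectively. Indeed, in the stated complex structure each coefficient is antiholomorphic along the torus of its polarization and holomorphic along the other two. This is the pattern \eqref{slice}. Scale the $\chi_{ab}$ so that the four modes have equal $L^2$ norms.

Set $\cA=\varepsilon\cA_1+\varepsilon^2\cA_2$, with $\cA_1=A+B+C+D-{\rm h.c.}$ Since $\cQ\ge0$ and $\cQ(\cA_1)=0$, we have $\cQ(\cA_1,\cdot)=0$. The cubic term of \eqref{dE} vanishes on $\cA_1$, because the square contains no triangle. Hence
\begin{equation}\label{U}
\Delta\cE=\varepsilon^4U+O(\varepsilon^5),\qquad
U=\cQ(\cA_2)+2j(\cA_2)+\|\cA_1\wedge\cA_1\|^2 .
\end{equation}
The linear functional $j$ comes from the cubic term and is quadratic in $\cA_1$. It is a sum of eight pieces $j_\nu$. Each side of the square gives a piece acting on the diagonal blocks at its two ends. The corners $AB$ and $CD$ give pieces acting on the block $(12)$, and the corners $AD$ and $BC$ give pieces acting on the block $(34)$.

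\paragraph{The quartic energy:}
If only the two modes of one corner are present, \eqref{Kahler} applies. Appendix~\ref{app} shows that $U$ then attains its minimum over smooth $\cA_2$. For the corner $AB$ the minimum is
\begin{equation}\label{corner}
U_{AB}=\frac{\|A\|^4+\|B\|^4+\big(\|A\|^2-\|B\|^2\big)^2}{{\rm Vol}(T^6)},
\end{equation}
and similarly for the others. A single side gives $U_A=2\|A\|^4/{\rm Vol}(T^6)$.

Because these minima are attained, for each $\nu$ there is a smooth $u_\nu$, in the blocks on which $j_\nu$ acts, with $\cQ(u_\nu,\cdot)=-j_\nu$. For the full square take $\cA_2=\sum_\nu u_\nu$. Then $U=\|\cA_1\wedge\cA_1\|^2-\cQ(\cA_2)$. Each term in this expression involves one side, two adjacent sides or all four. Therefore
\begin{equation}\label{UK}
U=\sum_{\rm corners}U_{\rm corner}-\sum_{\rm sides}U_{\rm side}+K=K,
\end{equation}
where $K$ collects the terms with all four sides. The two sums cancel by \eqref{corner} and the equality of the norms.

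The term $\|\cA_1\wedge\cA_1\|^2$ does not contribute to $K$. In each of the blocks $(12)$ and $(34)$, the two products have the orthogonal polarizations $d\bar\zeta_2\wedge d\bar\zeta_3$ and $d\bar\zeta_2\wedge d\zeta_3$. Thus
\begin{equation}
K=-2\cQ(u_{AB},u_{CD})-2\cQ(u_{AD},u_{BC}).
\end{equation}
Since $K$ changes sign under $A\to-A$, it remains to show that $K\ne0$ for some arbitrarily small Wilson lines.

On $T^2_3$ the bundle $L_{12}$ is flat, with Wilson line $\varphi=w_1-w_2$. Its orthonormal Fourier modes $e_p$ obey $\nabla_{\bar3}e_p=\frac i2p\,e_p$ and $\nabla_3e_p=\frac i2\bar p\,e_p$. Here $p\in\Gamma+\varphi$, and $\Gamma\subset\mathbb C$ is the momentum lattice. Define the sections $\rho=\bar\chi_{31}\chi_{32}$ and $\tau=\bar\chi_{41}\chi_{42}$. By Appendix~\ref{app}, the $(1,2)$ entries of $u_{AB}$ and $u_{CD}$ both have the form $\theta_1\bar\theta_2\,h\,d\bar\zeta_2$, with
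\begin{equation}\label{hs}
h_{AB}=-\nabla_{\bar3}^{-1}\rho,\qquad h_{CD}=\nabla_3^{-1}\tau .
\end{equation}
On forms of this type \eqref{Kahler} gives $\cQ=k_0\int_{T^2_3}|\nabla_{\bar3}h|^2$, with $k_0>0$ depending only on $\theta_1,\theta_2$. Hence
\begin{equation}\label{K12}
-2\cQ(u_{AB},u_{CD})=2k_0\,\re\sum_{p\in\Gamma+\varphi}\frac{p}{\bar p}\;\overline{\rho_p}\,\tau_p .
\end{equation}
The term $p=\varphi$ is the counterpart of \eqref{eff}.

Now fix $w_2,w_3,w_4,\chi_{32},\chi_{42}$, and let $\varphi\to0$ along a ray of argument $\vartheta$. The spaces of holomorphic sections have constant dimension, so $\chi_{31}$ and $\chi_{41}$ can be chosen to depend smoothly on $\varphi$. Choose them to be positive multiples of $\chi_{32}$ and $\chi_{42}$ at $\varphi=0$. The limits of $\rho$ and $\tau$ are then non-negative functions, and their constant modes $\rho_0,\tau_0$ are strictly positive.

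The terms of \eqref{K12} with $p\neq\varphi$ have a total limit independent of $\vartheta$. This is because $\rho$ and $\tau$ converge in $L^2$, while the multipliers $p/\bar p$ are bounded and converge term by term. The same is true of $\cQ(u_{AD},u_{BC})$, since the operators inverted in the block $(34)$ depend only on the fixed, non-zero $w_3-w_4$. Consequently
\begin{equation}
K\;\longrightarrow\;K_*+2k_0\,\rho_0\tau_0\cos2\vartheta ,
\end{equation}
with $K_*$ independent of $\vartheta$. This limit is non-zero for at least one of $\vartheta=0$ and $\vartheta=\pi/2$.

So there are arbitrarily small Wilson lines, and a sign of $A$, for which $U<0$. By \eqref{U}, $\Delta\cE<0$ for all sufficiently small $\varepsilon>0$. This proves Theorem~\ref{t3}. \hfill$\square$

\section{Discussion}\label{s5}

The supersymmetry of the triplets was introduced as a tool for constructing the non-BPS Hamiltonian. Imposed exactly, it excludes a ground state of the worldline theory for all non-zero charges. The results of \cite{KM,CM,Chowdhury} stand as statements about the sum of squares studied there, but that function is not the tree-level potential of the branes. In particular its positivity does not show that extremality is unattainable. At weak coupling the branes reach the extremal energy and go below it.

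The instability is invisible in the open string spectrum, which has no tachyon \cite{GLS2}. It needs all four stacks and first appears at quartic order. Theorem~\ref{t3} shows that it persists in a theory whose energy is non-negative and whose massive modes are all kept. It also fits the expectation that non-supersymmetric extremal black holes can decay \cite{WGC}.

Several questions remain. We have not computed the coefficients of $V_\square$, which our proofs do not need. We have not excluded metastable local minima at non-zero Fayet--Iliopoulos parameters. A search for them, and any attempt to relate their number to the entropy as in \cite{KM}, should start from \eqref{IE}. The endpoint of the decay lies outside the quartic theory; in the full string theory the energy is bounded below by the BPS bound. Finally, our analysis concerns weak coupling and does not imply a classical instability of the supergravity solution. It suggests that the states counted by the extremal entropy should be sought among resonances near the extremal mass.

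\appendix
\section{A single corner}\label{app}

Take $C=D=0$ and use the complex structure $J_4$. Components of $\cA_2$ outside the triplet $(123)$ have no source and $\cQ\geq0$, so they can be set to zero. Write $\cA_2=b-b^\dagger$ with $b$ of type $(0,1)$. At order $\varepsilon^2$,
\[
F^{0,2}=\bar\partial b+A\wedge B,\qquad
i\Lambda(F-F_0)=-\big(\bar\partial^*b+(\bar\partial^*b)^\dagger\big)+M .
\]
Here we used the K\"ahler identity $\Lambda\partial b=i\bar\partial^*b$, and
\[
M=i\Lambda(\cA_1\wedge\cA_1)={\rm diag}\big(|A|^2,\,-|B|^2,\,|B|^2-|A|^2\big)
\]
on stacks $1,2,3$. Equation \eqref{Kahler} gives
\begin{equation}\label{Ucorner}
U=4\|\bar\partial b+A\wedge B\|^2
+\big\|\bar\partial^*b+(\bar\partial^*b)^\dagger-M\big\|^2 .
\end{equation}
The diagonal entries of $\bar\partial^*b$ integrate to zero. Hence $U\ge\|M_0\|^2$, where $M_0$ is the average of $M$ over $T^6$. This lower bound equals \eqref{corner}.

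To attain it, note that $A\wedge B=\theta_1\bar\theta_2\,\rho\;d\bar\zeta_3\wedge d\bar\zeta_2$. The operator $\nabla_{\bar3}$ is invertible on $L_{12}$ because $\varphi\notin\Gamma$. Put
\begin{equation}
b_{12}=-\theta_1\bar\theta_2\,(\nabla_{\bar3}^{-1}\rho)\,d\bar\zeta_2 .
\end{equation}
Then $\bar\partial b_{12}=-A\wedge B$, since $\nabla_{\bar1}\theta_1=0$. Also $\bar\partial^*b_{12}=0$, since $\nabla_2\bar\theta_2=0$. Let the diagonal part of $b$ be $\bar\partial\gamma$, where the real diagonal matrix $\gamma$ solves the Poisson equation $2\bar\partial^*\bar\partial\gamma=M-M_0$. Set all other entries of $b$ to zero. The first term of \eqref{Ucorner} vanishes and the second equals $\|M_0\|^2$.

Each of the other corners also has one mode polarized along $T^2_3$ and one along $T^2_2$. The same computation applies in its own complex structure, with $w_3\neq w_4$ ensuring invertibility on $L_{34}$. For the corner $CD$ the complex structure is $J_3$, and $C\wedge D=\bar\theta_1\theta_2\,\bar\tau\;d\bar\zeta_3\wedge d\zeta_2$. The solution is
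\begin{equation}
b_{21}=-\bar\theta_1\theta_2\,(\nabla_{\bar3}^{-1}\bar\tau)\,d\zeta_2 .
\end{equation}
The $(1,2)$ entry of $b-b^\dagger$ is then $\theta_1\bar\theta_2\,(\nabla_3^{-1}\tau)\,d\bar\zeta_2$. This establishes \eqref{hs}.

\end{document}
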